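# A short proof that a parabolic element forces a totally real trace field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hubert and Lanneau proved that a translation surface with two transverse parabolic elements has a totally real trace field. We give a direct proof in three short steps. One parabolic element makes the area of the surface a sum of squares. This makes the pairing of the Galois conjugates of $dx$ and $dy$ positive, which forces every conjugate of every trace to be real. The proof uses no pseudo-Anosov theory, no Perron–Frobenius theorem, and no theorem on generators of the trace field.

## 1. The theorem and its earlier proofs

A *translation surface* $(X,\omega)$ is a compact connected Riemann surface with a nonzero holomorphic 1-form $\omega=dx+i\,dy$. An *affine automorphism* is an orientation-preserving homeomorphism $f$ of $X$ that permutes the zeros of $\omega$ and has constant derivative $Df\in \mathrm{SL}_2(\mathbb R)$ in the flat charts. These derivatives form the *Veech group* $\Gamma$. The *trace field* is
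$$K=\mathbb Q(\operatorname{tr}A : A\in\Gamma).$$
An element of $\Gamma$ is *parabolic* if it has trace $\pm2$ and is not $\pm I$. Two parabolic elements are *transverse* if their eigendirections differ.

**Theorem.** *If $\Gamma$ contains a parabolic element, then $K$ is a totally real number field.*

This contains the main theorem of Hubert and Lanneau [HL, Theorem 1.1], which assumes two transverse parabolic elements. It also contains their Theorem 1.2: if an affine pseudo-Anosov map has expansion factor $\lambda$ and $\mathbb Q(\lambda+\lambda^{-1})$ is not totally real, then $\Gamma$ has no parabolic element. The result is essentially theirs, and our contribution is the proof.

### Earlier proofs

I know of three.

1. **Hubert and Lanneau** [HL] gave the shortest. They apply the Thurston–Veech construction [T, V] to two transverse cylinder decompositions. This shows that one particular hyperbolic element has trace $2+s$, where $s$ is an eigenvalue of an integer matrix similar to a real symmetric one. To pass from this one trace to $K$, they use the theorem of Kenyon and Smillie that the trace of any hyperbolic element generates $K$ ([KS]; see also [M2, Corollary 9.6]). That theorem rests in turn on the simplicity of the leading eigenvalue of a pseudo-Anosov map on homology.

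2. **Calta and Smillie** [CS] use the $J$-invariant to construct a "periodic direction field". They identify it with the trace field when there is a pseudo-Anosov element. They then show that it is totally real when there is a parabolic element, using a positive definite form that comes from a decomposition into squares.

3. **Möller** [Mö] treats the case where $\Gamma$ is a lattice, using variations of Hodge structure.

### What is new

The first two proofs begin by identifying $K$ with another field, and then study that field. We show that no identification is needed: an arbitrary trace can be treated directly, by the single line (3) below.

Compared with [HL], this removes the Kenyon–Smillie theorem, the hyperbolic element, the second cylinder decomposition, the intersection matrices and the Perron–Frobenius theorem. Compared with [CS], it removes the $J$-invariant and the theory of the periodic direction field. What remains is Poincaré duality, the identity $A+A^{-1}=(\operatorname{tr}A)I$, and the classical cylinder decomposition of a parabolic element. Both [HL] and [CS] also start from that decomposition. We reprove it in Section 3, so the argument depends on no cited result about translation surfaces.

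The ingredients have precedents. The operator $f^*+(f^{-1})^*$, and the pairing of flat forms with their Galois conjugates, come from McMullen's work on real multiplication and flux [M1, M2]; see also [LN, §2]. Positivity from squares is the idea behind [CS, §10]. The new point is that these two ideas, applied directly to $dx$ and $dy$, already make up a complete proof.

Section 4 gives an independent variant that works with lengths in place of cohomology.

## 2. The proof

Postcomposing the flat charts with a matrix in $\mathrm{SL}_2(\mathbb R)$ conjugates $\Gamma$, so it does not change $K$.

**Cylinder lemma** (Veech [V]; proved in Section 3). *Suppose $\Gamma$ contains a parabolic element. After such a change of charts, its eigendirection is horizontal, and finitely many horizontal segments cut $X$ into cylinders*
$$C_j=(\mathbb R/w_j\mathbb Z)\times(0,h_j),\qquad j=1,\dots,r,$$
*with $h_j=m_jw_j$ for some positive integers $m_j$.*

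**Notation.** On $H^1(X,\mathbb C)=\operatorname{Hom}(H_1(X,\mathbb Z),\mathbb C)$ put
$$\langle\alpha,\beta\rangle=\int_X\alpha\wedge\overline\beta .$$
This pairing is linear in $\alpha$, conjugate-linear in $\beta$, and invariant under orientation-preserving homeomorphisms. By Poincaré duality it is nondegenerate, and each oriented closed curve $\gamma$ has an integer-valued class $\gamma^*$ with $\langle\alpha,\gamma^*\rangle=\alpha(\gamma)$ for all $\alpha$.

For a field automorphism $\sigma$ of $\mathbb C$, put $\alpha^\sigma=\sigma\circ\alpha$. This operation is additive, satisfies $(z\alpha)^\sigma=\sigma(z)\alpha^\sigma$, fixes integer-valued classes, and commutes with pullback by homeomorphisms.

**Proof of the Theorem.** Choose charts as in the lemma. Let $\xi=[dx]$ and $\eta=[dy]$. Let $\gamma_j$ be a core curve of $C_j$, oriented so that $\xi(\gamma_j)=w_j$.

*Step 1: every trace is an eigenvalue.* Let $f$ be any affine automorphism, $A=Df$ and $t=\operatorname{tr}A$. Put
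$$T=f^*+(f^{-1})^* .$$
Since $f^*$ preserves the pairing, $\langle T\alpha,\beta\rangle=\langle\alpha,T\beta\rangle$. Since $f^*\binom{\xi}{\eta}=A\binom{\xi}{\eta}$ and $A+A^{-1}=tI$,
$$T\xi=t\,\xi,\qquad T\eta=t\,\eta. \tag{1}$$

In particular, multiplication by any trace maps the finite-dimensional $\mathbb Q$-vector space $\Lambda=\xi(H_1(X,\mathbb Q))\subset\mathbb R$ into itself. So the $\mathbb Q$-algebra generated by the traces lies in $w_1^{-1}\Lambda$. A finite-dimensional domain over $\mathbb Q$ is a field, so $K$ is a number field.

Now fix an embedding $\sigma:K\to\mathbb C$, and extend it to an automorphism of $\mathbb C$.

*Step 2: the conjugated area is positive.* For any smooth closed 1-form $\alpha$, Fubini's theorem on each cylinder gives $\int_X\alpha\wedge dy=\sum_j h_j\int_{\gamma_j}\alpha$. Hence
$$\eta=\sum_j h_j\gamma_j^*=\sum_j m_jw_j\gamma_j^*,\qquad\text{so}\qquad \eta^\sigma=\sum_j m_j\sigma(w_j)\gamma_j^* .$$
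Since $\langle\xi^\sigma,\gamma_j^*\rangle=\xi^\sigma(\gamma_j)=\sigma(w_j)\neq0$, we get
$$\langle\xi^\sigma,\eta^\sigma\rangle=\sum_j m_j\,|\sigma(w_j)|^2>0. \tag{2}$$

*Step 3: conclusion.* Applying $\sigma$ to (1) gives $T\xi^\sigma=\sigma(t)\xi^\sigma$ and $T\eta^\sigma=\sigma(t)\eta^\sigma$. Therefore
$$\sigma(t)\,\langle\xi^\sigma,\eta^\sigma\rangle=\langle T\xi^\sigma,\eta^\sigma\rangle=\langle\xi^\sigma,T\eta^\sigma\rangle=\overline{\sigma(t)}\,\langle\xi^\sigma,\eta^\sigma\rangle. \tag{3}$$
By (2), $\sigma(t)$ is real. This holds for every trace $t$, so $\sigma(K)\subset\mathbb R$. ∎

**Remark.** For any decomposition into horizontal cylinders, with arbitrary moduli $\mu_j=h_j/w_j$, the sum in (2) becomes $\sum_j\overline{\sigma(\mu_j)}\,|\sigma(w_j)|^2$. Step 3 needs only that this is nonzero. So $K$ is also totally real whenever the ratios $\mu_j/\mu_1$ are totally positive algebraic numbers, rational or not.

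## 3. Proof of the cylinder lemma

This is the classical argument, included for completeness.

Let $p$ be an affine automorphism with parabolic derivative, and let $\Sigma$ be the set of zeros of $\omega$. If $X$ is a torus, compose $p$ with a translation so that it fixes a point, and let $\Sigma$ consist of that point.

Finitely many straight rays leave $\Sigma$ parallel to the eigendirection of $Dp$; call them *separatrices*. Replace $p$ by a power, so that $Dp$ is unipotent and $p$ preserves each point of $\Sigma$ and each separatrix. After changing charts, and replacing $p$ by $p^{-1}$ if necessary, we have
$$Dp=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
Then $p$ preserves horizontal length, so it fixes each separatrix pointwise.

In flat coordinates centred at a fixed point, $p(x,y)=(x+y,y)$. At a point of $\Sigma$, this formula holds in each of the upper and lower half-discs that make up a small neighbourhood. So the compact set $\operatorname{Fix}(p)$ is locally a finite union of horizontal segments, and it has finite total length. Every separatrix therefore has finite length and ends in $\Sigma$.

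Cut $X$ along the separatrices. We obtain finitely many compact oriented flat surfaces, each with nonempty horizontal geodesic boundary and no cone points. By Gauss–Bonnet each is an annulus, hence a flat cylinder $(\mathbb R/w_j\mathbb Z)\times[0,h_j]$.

The map $p$ preserves each side of each separatrix. So it preserves each cylinder and fixes both boundary circles pointwise. Fixing the bottom circle forces $p(x,y)=(x+y,y)$ on the whole cylinder. Fixing the top circle then forces $h_j\in w_j\mathbb Z$. ∎

## 4. A variant using only lengths

This section is not needed for the Theorem. Under the original hypothesis of two transverse parabolic elements, it shows again that every trace is a totally real algebraic number. It keeps the symmetric matrix of [T, V, HL], and replaces the Kenyon–Smillie theorem by an identity for $2\times2$ determinants.

Call $u\in\mathbb R^2\setminus\{0\}$ a *twist vector* if $X$ can be cut into finitely many cylinders, not necessarily maximal, whose core curves have displacement vectors $a_ju$ and whose areas are $a_j^2$, with $a_j>0$. Such a cylinder has circumference $a_j|u|$ and height $a_j/|u|$.

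The definition is equivariant under $\mathrm{SL}_2(\mathbb R)$, so $\Gamma$ permutes the twist vectors. In the charts of the cylinder lemma, slicing each $C_j$ into $m_j$ cylinders of height $w_j$ shows that $(1,0)$ is a twist vector. Hence the eigendirection of every parabolic element contains one.

**Claim.** *If $u,v$ are twist vectors, then $\det(u,v)$ is a totally real algebraic integer.*

*Proof.* We may assume that $u,v$ make an angle $\theta\in(0,\pi)$. Let their cylinders be $U_j$ and $V_k$, with areas $a_j^2$ and $b_k^2$. Let $E_{jk}$ be the number of points where the middle circles of $U_j$ and $V_k$ meet.

The middle circle of $U_j$ has length $a_j|u|$. It crosses $V_k$ exactly $E_{jk}$ times, and each crossing has length $b_k/(|v|\sin\theta)$. Adding these lengths gives $Eb=|\det(u,v)|\,a$. By symmetry, $E^{\mathsf T}a=|\det(u,v)|\,b$. So $|\det(u,v)|$ is an eigenvalue of the symmetric integer matrix
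$$\begin{pmatrix}0&E\\E^{\mathsf T}&0\end{pmatrix}.$$
Its Galois conjugates are also eigenvalues, so they are real. ∎

Two transverse parabolic elements give linearly independent twist vectors $u,v$. For every $A\in\Gamma$,
$$\operatorname{tr}A=\frac{\det(Au,v)+\det(u,Av)}{\det(u,v)} .$$
All three determinants are totally real by the Claim. The totally real algebraic numbers form a field, so $\operatorname{tr}A$ is totally real.
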